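\documentclass[10pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\lgr}{\underline{\operatorname{gr}}}
\newcommand{\ugr}{\overline{\operatorname{gr}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Optimal bounds for unimodular random graphs with no growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the size of the $n$-ball in a $d$-regular unimodular random graph can oscillate between $n\omega(n)$ and $(d-1)^n/(n\omega(n))$ for any $\omega\to\infty$, and that both bounds are optimal. For all $1<a\le b\le d-1$ we construct a non-amenable $d$-regular example with lower growth rate $a$ and upper growth rate $b$. These results strengthen the two theorems of Mester and Tim\'ar. For unimodular trees with infinitely many ends we determine all possible pairs of growth rates, which gives a negative answer to a question of Ab\'ert, Fraczyk and Hayes. Finally, we prove that every $1/4$-pinched unimodular Hadamard manifold has growth. This is the exact range of pinching in which a conjecture of Ab\'ert holds.
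\end{abstract}

\section*{Introduction}

For a connected graph $G$ and a vertex $o$, write $B_n(o)=B_n(o,G)$ for the ball and $S_n(o)$ for the sphere of radius $n$. The {\it lower} and {\it upper growth rates}
$$\lgr(G)=\liminf_{n\to\infty}|B_n(o)|^{1/n},\qquad \ugr(G)=\limsup_{n\to\infty}|B_n(o)|^{1/n}$$
are unchanged when $o$ is moved, and $G$ {\it has growth} if they agree. A random rooted graph $(G,o)$ is {\it unimodular} if it satisfies the mass transport principle (MTP): $\E\sum_x f(G,o,x)=\E\sum_x f(G,x,o)$ for every measurable $f\ge0$; see \cite{AL}. For Riemannian manifolds the same definitions apply, with volume in place of counting measure \cite{AB}.

Answering a question of Kaimanovich, Tim\'ar \cite{T} found a one-ended unimodular tree with no growth. Ab\'ert, Fraczyk and Hayes \cite{AFH} proved that a unimodular tree with degrees at most $d$ has growth as soon as $\ugr>\sqrt{d-1}$. Mester and Tim\'ar \cite{MT} then showed that general graphs have no such threshold. Their main theorem gives a hyperfinite example with degrees at most $d$, $\lgr=1$ and $\ugr=d-1$. For $d\ge6$ they also gave a non-hyperfinite example with no growth and $\ugr\ge d-4$. Our first result is the optimal form of their main theorem.

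\begin{theorem}\label{t.sharp}
Let $d\ge3$.

(i) For every positive function $\omega$ with $\omega(n)\to\infty$ there is a $d$-regular unimodular random graph in which a.s.\ each of the inequalities
$$|B_n(o)|\le n\,\omega(n),\qquad |B_n(o)|\ge\frac{(d-1)^n}{n\,\omega(n)}$$
holds for infinitely many $n$.

(ii) In any infinite unimodular random graph with degrees at most $d$, a.s.\ $|B_n(o)|/n\to\infty$ unless $|B_n(o)|=O(n)$, and a.s.\ $|B_n(o)|=o((d-1)^n/n)$ unless the graph is the $d$-regular tree.
\end{theorem}

The second factor $n$ has a simple explanation. A region that expands at full speed for $n$ steps can afford only one entrance for every $n$ vertices. A typical vertex then needs $\log_{d-1}n$ steps to reach an entrance.

Next we find all pairs of growth rates. A graph is {\it non-amenable} if its Cheeger constant $\inf|\partial S|/|S|$, taken over finite nonempty vertex sets, is positive. A non-amenable unimodular graph is not hyperfinite.

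\begin{theorem}\label{t.range}
Let $d\ge3$ and $1\le a\le b\le d-1$. There is a $d$-regular unimodular random graph with $\lgr=a$ and $\ugr=b$ a.s. If $a>1$, it can be chosen to be non-amenable.
\end{theorem}

The condition $a>1$ is needed even for a non-hyperfinite example, by fact (B) below. In particular, non-hyperfinite graphs with no growth reach upper growth rate $d-1$ for every $d\ge3$.

Question 1 of \cite{AFH} asks whether every bounded-degree unimodular tree with infinitely many ends has growth. The answer is negative, and the possible gap can be described exactly.

\begin{theorem}\label{t.tree}
Let $d\ge3$ and $\beta=\log(d-1)$. There is a unimodular random tree with degrees at most $d$, infinitely many ends, $\lgr=e^\alpha$ and $\ugr=e^\gamma$ a.s.\ if and only if
$$0<\alpha=\gamma\le\beta\qquad\text{or}\qquad 0<\alpha<\gamma\le\frac{2\alpha\beta}{2\alpha+\beta}.$$
Every such pair occurs for a tree without leaves.
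\end{theorem}

Finally, \cite{MT} records a conjecture of Ab\'ert that unimodular surfaces of bounded negative curvature have growth. We consider the simply connected case.

\begin{theorem}\label{t.curv}
(i) A Gromov hyperbolic unimodular random graph with degrees at most $d$ a.s.\ has growth on the event $\ugr>\sqrt{d-1}$.

(ii) Let $m\ge2$. If $\Lambda\le4$, then every unimodular random complete simply connected $m$-manifold with sectional curvatures in $[-\Lambda,-1]$ a.s.\ has growth. This fails for every $\Lambda>4$.
\end{theorem}

Part (i) extends the theorem of \cite{AFH}, with a different proof. The closest work to (ii) is that of Dal'Bo, Peign\'e, Picaud and Sambusetti \cite{D1,D2}. They showed that the universal cover of a finite-volume manifold of pinched negative curvature has growth in the $1/4$-pinched case, and that it need not have growth in general. Such covers are unimodular, so the negative half of (ii) is essentially their example. We include a proof only to have the stated pinching in every dimension. The new half is the positive one, where no group action is available. Their cusps are also the model for the trees in Theorem \ref{t.tree}.

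We prove Theorem \ref{t.sharp} in Sections 1 and 2, and use its construction for Theorem \ref{t.range} in Section 3. Sections 4 and 5 treat trees and negative curvature. Throughout, $q=d-1$ and $T_d$ is the $d$-regular tree. We rely on three standard facts.

\medskip\noindent
{\bf (A)} \cite{AL} Unimodularity is preserved by local limits, by adding iid labels, by conditioning on events that do not depend on the root, and by Cartesian products of independent graphs. With the usual re-rooting, it is also preserved by passing to an equivariant connected subgraph and by equivariant subdivision of edges into paths of bounded length. An almost sure property of the root holds a.s.\ at every vertex.

\medskip\noindent
{\bf (B)} \cite[Theorem 3.2]{AHNR} An ergodic non-hyperfinite unimodular graph $(G,o)$ of bounded degree has a random nonempty subgraph $Y$ with positive Cheeger constant such that $(G,Y,o)$ is unimodular and ergodic. In particular $\lgr(G)>1$. This applies to trees with infinitely many ends \cite[Theorem 8.9]{AL}.

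\medskip\noindent
{\bf (C)} Consider a branching process in which each individual has between $1$ and $N$ children, born at integer ages between $1$ and $N$. If $a>1$ and $\E\sum_{\rm children}a^{-\rm age}=1$, then a.s.\ $a^{n+o(n)}$ individuals are born by time $n$. This is a case of the multitype Kesten--Stigum theorem \cite{KS}.

\medskip
It will be enough to construct examples with degrees {\it at most} $d$. Indeed, if $G$ has vertices of degree less than $d$, take two copies of $G$ and join the two copies of each such vertex. After at most $d$ repetitions the graph is $d$-regular. Unimodularity and non-amenability are preserved, and ball sizes are multiplied by a factor between $1$ and $2^d$.

\section{Construction with the optimal ball sizes}

In this section we prove Theorem \ref{t.sharp}(i). As in \cite{T,MT}, slow and fast layers alternate, and as in \cite{MT} the fast ones come from graphs of large girth.

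\begin{lemma}\label{l.fast}
For every $n$ there is a finite connected bipartite graph $F$ with degrees at most $d$ and with at least $|F|/(8n)$ distinguished vertices, called ports, such that every port $v$ has degree at most $q$ and $|B_n(v,F)|\ge q^n/2$.
\end{lemma}

\begin{proof}
Take a finite $d$-regular graph of girth greater than $2n$ \cite{ES} and pass to its bipartite double cover. Fix an edge $e_v$ at each vertex $v$. The $q^n$ paths of length $n$ from $v$ that avoid $e_v$ have distinct endpoints. Delete each edge independently with probability $1/(4n)$. Call $v$ a port if $e_v$ is deleted and at least half of these paths survive.

Each path is broken with probability at most $1/4$, so by Markov's inequality $v$ is a port with probability at least $1/(8n)$. Hence some component of some outcome has the required proportion of ports.
\end{proof}

We define finite connected bipartite graphs $G_0,G_1,\dots$ with degrees at most $d$. Each has a vertex of degree at most $q$ called its {\it top}. Let $G_0$ be a single vertex. Given $G_k$, take a large integer $t$ and put $n=q^t$. Form a graph $J$ from the complete $q$-ary tree of depth $t$ by joining each of the $n$ leaves to the top of its own copy of $G_k$. The tree has fewer than $2n$ vertices.

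{\it Slow step, $k$ even.} To get $G_{k+1}$, attach a path with $n$ new vertices to the root of $J$, and let its far end be the top. Put $n_k=n$. A vertex $v$ in a copy of $G_k$ is at distance more than $n_k$ from the new top, and $|G_{k+1}|\le(|G_k|+3)n$. So for large $t$,
\begin{equation}\label{e.slow}
|B_{n_k}(v)|\le n_k\,\omega(n_k).
\end{equation}

{\it Fast step, $k$ odd.} Take $F$ from Lemma \ref{l.fast}. Let one port be the top of $G_{k+1}$, and join each of the other $M$ ports to the root of its own copy of $J$. Since $|F|\ge q^n/2$, for large $t$ we have $M\ge1$ and $|F|\le16Mn$. A vertex $v$ in a copy of $G_k$ is within distance $|G_k|+t+1$ of a port. Put $n_k=n+|G_k|+t+1$. Then for large $t$,
\begin{equation}\label{e.fast}
|B_{n_k}(v)|\ge\frac{q^n}{2}=\frac{q^{n_k}}{2q^{|G_k|+1}\,n}\ge\frac{q^{n_k}}{n_k\,\omega(n_k)}.
\end{equation}

We take $t$ so large that also $n_k\ge k$. Later steps attach copies of $G_{k+1}$ only through their tops. Hence \eqref{e.slow} and \eqref{e.fast} remain valid in every $G_K$ with $K>k$.

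In both steps $G_{k+1}$ consists of at least two copies of $G_k$ and at most $18$ new vertices per copy. Thus $|G_k|\ge2^k$, and a uniform vertex of $G_K$ lies outside all copies of $G_k$ with probability at most $\sum_{j\ge k}18/|G_j|\le36\cdot2^{-k}$.

Let $(U,o)$ be a subsequential local limit of the $G_K$. It is unimodular. The $k$th inequality concerns a ball of fixed radius, so it fails at the root of $U$ with probability at most $36\cdot2^{-k}$. By the Borel--Cantelli lemma, a.s.\ only finitely many of the inequalities fail. Using $\omega/2^d$ in place of $\omega$ and making $U$ regular proves Theorem \ref{t.sharp}(i). \qed

\medskip
For later use, let $U$ be the graph obtained with $\omega(n)=n$, so that $\lgr(U)=1$ and $\ugr(U)=q$. By K\"onig's theorem each $G_K$ has a proper edge colouring with $d$ colours. Taking the limit together with the colours, we may assume that $U$ is a properly $d$-edge-coloured unimodular graph.

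\section{The two bounds cannot be improved}

We now prove Theorem \ref{t.sharp}(ii). Its two assertions are related to earlier results of Cannizzo \cite{C} on sofic Schreier graphs and of Benjamini and Hutchcroft \cite{BH} on graphs of large diameter.

\medskip\noindent{\bf Large balls.}
Fix $\ell$, and let $D_\ell$ be the set of vertices that have degree less than $d$ or lie on a cycle of length at most $\ell$. Take a breadth-first spanning tree rooted at $o$ and embed it in $T_d$. If $x$ has degree less than $d$ in the spanning tree, then one of its children in $T_d$ is missing. A uniform random ray of $T_d$ from $o$ passes through that child with probability $1/(dq^{\dist(o,x)})$, and these events are disjoint. So the sum of $q^{-\dist(o,x)}$ over all such $x$ is at most $d$. Every vertex of $D_\ell$ is within distance $\ell$ of such an $x$. Therefore $\sum_{x\in D_\ell}q^{-\dist(o,x)}\le C$ for a constant $C=C(d,\ell)$, and the MTP gives
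$$\E\Big[\1_{D_\ell}(o)\sum_n|S_n(o)|q^{-n}\Big]=\E\sum_{x\in D_\ell}q^{-\dist(o,x)}\le C.$$

Convergence of $\sum_n|S_n(o)|q^{-n}$ does not depend on $o$, and in any graph other than $T_d$ some $D_\ell$ is nonempty. So the series converges a.s.\ unless the graph is $T_d$. Its terms are non-increasing for $n\ge1$, hence they are $o(1/n)$. Summing over spheres gives $|B_n(o)|=o(q^n/n)$.

\medskip\noindent{\bf Small balls.}
Suppose that for some $c$ the event
$$\liminf|B_n(o)|/n<c,\qquad \limsup|B_n(o)|/n=\infty$$
has positive probability, and condition on it. Call $x$ {\it thin} if $|B_r(x)|<42cr$ for all $1\le r\le R$. Fix $R$ so large that $\Prob(o\text{ is thin})<1/(12c)$. Let $n_x$ be the least $n\ge R$ with $|B_{3n}(x)|\le3cn$; it is a.s.\ finite.

Put $n=n_x$ and consider a geodesic of length $n$ from $x$. Each of its vertices that is not thin is the centre of a ball of radius $r\le R$ and size at least $42cr$, and these balls lie in $B_{3n}(x)$. By the Vitali covering lemma there are disjoint ones, with radii $r_i$, whose triples cover all the centres. The triples contain at most $\sum7r_i\le n/2$ vertices of the geodesic. So $B_{n_x}(x)$ contains at least $n/2\ge|B_{3n_x}(x)|/(6c)$ thin vertices.

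Choose $N$ with $\Prob(n_o\le N)\ge1/2$. Among the balls $B_{n_x}(x)$ with $n_x\le N$, select a disjoint family greedily, taking larger radii first and breaking ties with iid labels. The triples of the selected balls cover every $x$ with $n_x\le N$. Two applications of the MTP give
$$\tfrac12\le\E\big[\1\{o\text{ is a selected centre}\}\,|B_{3n_o}(o)|\big]\le6c\,\Prob(o\text{ is thin})<\tfrac12,$$
a contradiction. \qed

\section{Non-amenable examples with prescribed growth rates}

The proof of Theorem \ref{t.range} uses three operations. Random subdivision sets the upper growth rate, a product along colours gives non-amenability, and a partial Cartesian product sets the lower growth rate. Subdivisions were also used to tune growth rates in \cite{T2}, and the last operation is a variant of the product used in \cite{MT}.

For $1<b\le q$, let $L$ be a positive integer random variable, supported on at most two consecutive values, with $q\,\E b^{-L}=1$. Such an $L$ exists by continuity. Let $G^{(b)}$ be obtained from $G$ by replacing the edges with paths of iid lengths distributed as $L$. Since $L$ is bounded, non-amenability is preserved, and $|B_n(o,G^{(b)})|\le C|B_n(o,G)|$. By (C), the non-amenable tree $Y_b:=T_d^{(b)}$ has growth rate $b$.

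\begin{lemma}\label{l.sub}
If $G$ has degrees at most $d$ and $\ugr(G)=q$, then $\ugr(G^{(b)})=b$ a.s.
\end{lemma}

\begin{proof}
For $s>b$, the expected sum of $s^{-\rm length}$ over the subdivided self-avoiding paths of $G$ from $o$ is at most $1+\sum_{n\ge1}dq^{n-1}(\E s^{-L})^n<\infty$. Hence $\ugr(G^{(b)})\le b$.

For the converse, fix a breadth-first spanning tree of $G$. Let $n\to\infty$ along a sequence with $|S_n(o,G)|=q^{n-o(n)}$. Choose $1\le k=o(n)$ such that $\mu:=|S_n(o,G)|q^{k-n}\ge n$. For $v\in S_n(o,G)$, let $\ell(v)$ be the total new length of the last $n-k$ edges on the tree path from $o$ to $v$. Then $W=\sum_vb^{-\ell(v)}$ has mean $\mu$.

Given $u$, at most $q^{n-k-j}$ vertices $v$ share exactly $j\ge1$ of these edges with $u$. Since $\E b^{-2L}\le1/(bq)$,
$$\operatorname{Var}W\le|S_n(o,G)|\sum_{j\ge1}q^{n-k-j}(bq)^{-j}q^{-2(n-k-j)}=\frac{\mu}{b-1}.$$
So $W\ge1$ with probability tending to $1$, and hence a.s.\ for infinitely many $n$.

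Let $M$ be an upper bound for $L$. When $W\ge1$, some $\ell\in[n-k,Mn]$ equals $\ell(v)$ for at least $b^\ell/(Mn)$ vertices $v$. They lie within distance $\ell+Mk=\ell+o(\ell)$ of $o$ in $G^{(b)}$.
\end{proof}

The case $a=1$ of Theorem \ref{t.range} follows: take $U^{(b)}$ if $b>1$, and $\mathbb Z$ if $b=1$. From now on $a>1$.

\medskip\noindent{\bf The case $b=q$.}
Take $Y_a$ independent of $U$, with a uniformly random proper edge colouring by $d$ colours. In either graph, let $\sigma_i$ be the involution that moves a vertex along its edge of colour $i$, and fixes it if there is no such edge. On $V(U)\times V(Y_a)$, join $(u,y)$ to $(\sigma_iu,\sigma_iy)$ whenever these differ. Let $X$ be the component of the pair of roots. Its degrees are at most $d$. A properly coloured random rooted graph is unimodular exactly when its law is invariant under moving the root by each $\sigma_i$, so $X$ is unimodular.

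Every ball of $X$ projects onto the corresponding balls of both factors. Hence
\begin{equation}\label{e.prod}
\max\big(|B_n(U)|,|B_n(Y_a)|\big)\le|B_n(X)|\le|B_n(U)|\,|B_n(Y_a)|,
\end{equation}
which gives $\lgr(X)=a$ and $\ugr(X)=q$.

For a finite $S\subset V(X)$, let $f(y)$ be the number of points of $S$ over $y\in V(Y_a)$. An edge $yy'$ of $Y_a$ lifts to a perfect matching between the two fibres, so at least $|f(y)-f(y')|$ edges of $\partial S$ lie over it. Summing over the level sets of $f$ gives $|\partial S|\ge h|S|$, where $h>0$ is the Cheeger constant of $Y_a$. Thus $X$ is non-amenable.

\medskip\noindent{\bf The case $b<q$.}
Let $X'=X^{(b)}$. It is non-amenable, and $\ugr(X')=b$ by Lemma \ref{l.sub}. Let $Y$ be an independent copy of $Y_a$. Since $a\le b<q$, the sets $X'_0$ and $Y_0$ of vertices of degree less than $d$ in these graphs are nonempty. Let $G$ be the subgraph of the Cartesian product $X'\square Y\square K_2$ that consists of
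\begin{itemize}
\item the copies $X'\times\{y\}\times\{0\}$ for $y\in Y_0$,
\item the copies $\{x\}\times Y\times\{1\}$ for $x\in X'_0$,
\item the edges from $(x,y,0)$ to $(x,y,1)$ for $(x,y)\in X_0'\times Y_0$.
\end{itemize}
Then $G$ is connected and unimodular, and its degrees are at most $d$. Its vertices are partitioned into copies of $X'$ and $Y$, so it is non-amenable, $\lgr(G)\ge a$ and $\ugr(G)\ge b$. On the other hand,
$$|B_n(G)|\le2\sum_{j=0}^n|B_j(X')|\,|B_{n-j}(Y)|,$$
which gives $\ugr(G)\le b$. Along radii $n$ with $|B_n(U)|=e^{o(n)}$, inequality \eqref{e.prod} gives $|B_j(X')|\le a^je^{o(n)}$ uniformly in $j\le n$. Hence $\lgr(G)\le a$, and Theorem \ref{t.range} is proved. \qed

\section{Trees with infinitely many ends}

Here we prove Theorem \ref{t.tree}. For $0<\gamma<\beta$ define $\psi$ by
\begin{equation}\label{e.psi}
\frac1\gamma=\frac1{2\psi}+\frac1\beta .
\end{equation}
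The inequality $\gamma\le2\alpha\beta/(2\alpha+\beta)$ is then equivalent to $\psi\le\alpha$.

\subsection*{The examples}

The trees $Y_a$ give all pairs with $\alpha=\gamma$. Let $0<\alpha<\gamma\le2\alpha\beta/(2\alpha+\beta)$, so that $\psi\le\alpha<\beta/2$. We start from a canopy tree with variable branching; compare \cite{BHK}. Put
$$\tau=1-2\psi/\beta,\qquad H_k=3^{3^k},\qquad t_k=\lceil\tau H_k+H_k^{2/3}\rceil .$$
Let $\mathcal C$ be the one-ended tree whose leaves have height $0$ and whose vertices of height $h\ge1$ have $c_h$ children. Here $c_h=q$ if $h\le h_0$, or $h$ is a square, or $t_k<h\le H_k$ for some $k$. Otherwise $c_h=1$. The constant $h_0\ge1$ is chosen below.

Write $\Phi(h)=\sum_{j\le h}\log c_j$. For $t_k\le h<t_{k+1}$ and large $k$ we have $\Phi(h)=\beta(\min(h,H_k)-t_k)+O(\sqrt h)$. Hence, for some $c>0$ and all large $h$ and $k$,
\begin{equation}\label{e.Phi}
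\beta\lfloor\sqrt h\rfloor\le\Phi(h)\le2\psi h-ch^{2/3},\qquad\Phi(t_k)=o(t_k).
\end{equation}

Let $v(r)$ be the size of the $r$-ball around a leaf of $\mathcal C$. By \eqref{e.Phi}, $v(t_k)\le(t_k+1)e^{\Phi(t_k)}=e^{o(t_k)}$. A path from a leaf that climbs to height $h$ and descends to height $t$ has length $2h-t$. It has $e^{\Delta}$ possible endpoints, where $\Delta=\Phi(h)-\Phi(t)$. Since $\Delta\le2\psi h+O(1)$ and $\Delta\le\beta(h-t)$, \eqref{e.psi} gives
$$2h-t=h+(h-t)\ge\Delta/\gamma-O(1).$$
For $(h,t)=(H_k,t_k)$ the ratio of the two sides tends to $1$. Therefore $\ugr(\mathcal C)=e^\gamma$.

For a leaf $x$, consider the sum over the other leaves
$$Q(s)=\sum_{y\ne x}e^{-s\dist(x,y)}=\sum_{h\ge1}\big(e^{\Phi(h)}-e^{\Phi(h-1)}\big)e^{-2sh}.$$
By \eqref{e.Phi}, $Q(\alpha)<\infty$. Since $2\alpha<\beta$, we can choose $h_0$ so that $Q(\alpha)\ge e^\alpha$. Then there is a bounded positive integer random variable $L$ with $Q(\alpha)\,\E e^{-\alpha L}=1$.

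Join each leaf of $\mathcal C$ to a leaf of a new copy of $\mathcal C$ by a path whose length is an independent copy of $L$. Repeat this at all unused leaves, indefinitely. The resulting tree $T$ has degrees at most $d$, no leaves, and infinitely many ends.

To root it, first give all connecting paths length $1$, and give the root height $h$ with probability proportional to $e^{-\Phi(h)}$. These weights are summable by \eqref{e.Phi}. They satisfy $c_he^{-\Phi(h)}=e^{-\Phi(h-1)}$, and each connecting edge is flipped by an automorphism, so the MTP holds. Subdividing the connecting edges makes $T$ unimodular.

Let $o$ be an endpoint of a connecting path. On either side of this path, the leaves through which copies of $\mathcal C$ are first entered form a branching process, with distance as time. It satisfies $\E\sum_{\rm children}e^{-s\cdot\rm age}=Q(s)\,\E e^{-sL}$, which equals $1$ at $s=\alpha$. Applying (C) to its truncations gives $\lgr(T)\ge e^\alpha$.

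For $s>\alpha$, the sum of $e^{-s\dist(o,x)}$ over all individuals $x$ has finite mean. So, with an a.s.\ finite $C_s$,
$$|B_R(o,T)|\le C\sum_{x:\,\dist(o,x)\le R}v(R-\dist(o,x))\le C_s\,e^{sR}\max_{r\le R}e^{-sr}v(r).$$
Taking $s>\gamma$ shows that $\ugr(T)\le e^\gamma$, and equality holds because $T$ contains $\mathcal C$. Taking $R=t_k$ and letting $s$ decrease to $\alpha$ shows that $\lgr(T)\le e^\alpha$. This finishes the construction.

\subsection*{There are no other pairs}

Let $(T,o)$ be a unimodular tree with degrees at most $d$, infinitely many ends, $\lgr=e^\alpha$ and $\ugr=e^\gamma$. We may assume that it is ergodic. Fix $Y$ as in (B); in particular $\alpha>0$. If $\gamma>\beta/2$, then $\alpha=\gamma$ by \cite{AFH} or by Theorem \ref{t.curv}(i). So assume $\gamma\le\beta/2$, which means $\psi\le\beta/2$. We have to show that $\alpha\ge\psi$.

Call $A\subset V(Y)$ {\it admissible} if it is a measurable equivariant function of $(T,Y)$ and $\Prob(o\in A)>0$. By ergodicity,
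$$\kappa(A)=\limsup_{r\to\infty}\tfrac1r\log|B_r(o)\cap A|$$
is a constant. Let $\kappa$ be its infimum over admissible sets. We will show that $\psi\le\kappa\le\alpha$.

Given a small $\eps>0$, take an admissible set with $\kappa(A)<\kappa+\eps$. After shrinking it, we may assume that for a constant $C$,
\begin{equation}\label{e.A}
|B_r(x)\cap A|\le Ce^{(\kappa+\eps)r},\qquad|B_r(x)|\le Ce^{(\gamma+\eps)r}\qquad(x\in A,\ r\ge0).
\end{equation}
The smaller set still satisfies $\kappa(A)\ge\kappa$.

\begin{lemma}
$\kappa\ge\psi$.
\end{lemma}

\begin{proof}
The estimate is related to the spine estimate in \cite{AFH}. Suppose that $\kappa<\psi$, and take $\eps$ so small that $\sigma=2(\kappa+\eps)/\beta<1$. By Markov's inequality and Borel--Cantelli, $\E[\1_A(o)|S_R(o)|]\ge e^{(\gamma-\eps)R}$ for infinitely many $R$. For these $R$, the MTP and Cauchy--Schwarz give
$$e^{2(\gamma-\eps)R}\le\E\big[|S_R(o)\cap A|^2\big]=\E\Big[\1_A(o)\sum_{x\in A}|S_R(o)\cap S_R(x)|\Big].$$
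The last intersection is empty unless $\dist(o,x)=2k$ with $k\le R$. In that case it lies at distance $R-k$ from the midpoint of $o$ and $x$. By \eqref{e.A}, its size is at most
$$\min\big(dq^{R-k},Ce^{(\gamma+\eps)R}\big)\le\big(dq^{R-k}\big)^\sigma\big(Ce^{(\gamma+\eps)R}\big)^{1-\sigma}.$$
There are at most $Ce^{2(\kappa+\eps)k}=Cq^{\sigma k}$ such points $x$. Summing over $k$ yields $2(\gamma-\eps)\le\sigma\beta+(1-\sigma)(\gamma+\eps)$. Letting $\eps\to0$ gives $\gamma\le2\kappa(1-\gamma/\beta)$, that is, $\kappa\ge\psi$, contrary to our assumption.
\end{proof}

\begin{lemma}
$\alpha\ge\kappa$.
\end{lemma}

\begin{proof}
We will concatenate long geodesics between points of $A$, with short random walks on $Y$ in between to prevent backtracking.

{\it Setting.} Let $P$ be the symmetric Markov kernel on $V(Y)$ that crosses each edge of $Y$ with probability $1/(2d)$ and otherwise stays put. Extend it by zero outside $Y$. By Cheeger's inequality, its norm on $\ell^2(V(T))$ is at most some constant $\rho\in(0,1)$.

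Since $\kappa(A)\ge\kappa>0$, there are arbitrarily large $r$ with $\E[\1_A(o)|S_r(o)\cap A|]\ge e^{(\kappa-\eps)r}$. Fix such an $r$ and put $D=Ce^{(\kappa+\eps)r}$. An {\it arc} is an oriented geodesic of length $r$ with both ends in $A$. At most $D$ arcs start at any vertex. For an equivariant set $\mathcal D$ of arcs, put
$$\mu(\mathcal D)=D^{-1}\,\E\,\#\{e\in\mathcal D:\ e\text{ starts at }o\}.$$
By the MTP, $\mu$ is invariant under the reversal $e\mapsto\bar e$. Its total mass $\mu_0$ is at least $e^{-3\eps r}$ if $r$ is large.

Let $s$ be the least even integer above $7\eps r/\log(1/\rho)$. For small $\eps$ and large $r$ we have $2s<r$ and $(r+1)\rho^s<\mu_0^2/8$. For arcs $e,e'$ starting at $y,y'$, let $K(e,e')=P^s(y,y')$ if they are vertex-disjoint, and $K(e,e')=0$ otherwise. Define
$$I(\mathcal D)=D^{-2}\,\E\sum_{e\in\mathcal D\text{ starting at }o}\ \sum_{e'\in\mathcal D}K(e,e').$$

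{\it Step 1: for every equivariant $\mathcal D$,}
\begin{equation}\label{e.I}
I(\mathcal D)>\mu(\mathcal D)^2-\mu_0^2/8.
\end{equation}
Let $f(y)$ be $1/D$ times the number of arcs of $\mathcal D$ starting at $y$. Without the disjointness condition, $I(\mathcal D)$ would be
$$\E[f(o)P^sf(o)]=\E\big[(P^{s/2}f(o))^2\big]\ge\big(\E P^{s/2}f(o)\big)^2=\mu(\mathcal D)^2,$$
where both equalities use the MTP. Let $f_v(y)\le1$ be $1/D$ times the number of arcs that start at $y$ and contain $v$. By the MTP again, intersecting pairs contribute at most
$$\E\sum_vf_v(o)P^sf_v(o)=\E\langle f_o,P^sf_o\rangle\le\rho^s\,\E\sum_yf_o(y)=\rho^s\,\E\sum_vf_v(o)\le(r+1)\rho^s.$$
This proves \eqref{e.I}.

{\it Step 2: pruning.} Put $\theta=\mu_0/8$ and let $\mathcal E_0$ be the set of all arcs. Given $\mathcal E_j$, let $\mathcal D_j$ consist of those $e\in\mathcal E_j$ with $\sum_{e'\in\mathcal E_j}K(e,e')<\theta D$. Remove these arcs and their reversals to get $\mathcal E_{j+1}$. Let $\mathcal D=\bigcup_j\mathcal D_j$.

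Pairs in $\mathcal D_i\times\mathcal D_j$ with $i\le j$ contribute at most $\theta\mu(\mathcal D)$ to $I(\mathcal D)$ in total. By the symmetry of $K$ and the MTP, the same bound holds for the pairs with $i>j$. Now \eqref{e.I} gives $\mu(\mathcal D)^2<\mu_0\mu(\mathcal D)/4+\mu_0^2/8$, so $\mu(\mathcal D)<\mu_0/2$.

Hence $\mathcal E=\bigcap_j\mathcal E_j$ has positive measure. It is closed under reversal, and $\sum_{e'\in\mathcal E}K(e,e')\ge\theta D$ for every $e\in\mathcal E$.

{\it Step 3: counting.} Fix $e_0\in\mathcal E$. Since $K\le1$, there are at least $(\theta D)^k$ sequences $e_0,\dots,e_k$ in $\mathcal E$ with $K(\bar e_{i-1},e_i)>0$ for all $i$. Let $e_i$ run from $y_i$ to $z_i$.

The arcs $e_{i-1}$ and $e_i$ are disjoint, and $\dist(z_{i-1},y_i)\le s$. So the shortest path between them runs from a point $p_i\in e_{i-1}$ within distance $s$ of $z_{i-1}$ to a point $p_i'\in e_i$ within distance $s$ of $y_i$. Since $2s<r$, the path through
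$$y_0,\ p_1,\ p_1',\ \dots,\ p_k,\ p_k',\ z_k$$
never backtracks. It is therefore the geodesic from $y_0$ to $z_k$.

Given $z_k$, there are at most $r$ choices for each successive $p_i$ or $p_i'$ on this geodesic. There are then at most $d^{s+1}$ choices for each $z_{i-1}$ and each $y_i$. Consequently
$$|B_{(k+1)(r+s)}(y_0)|\ge\big(\theta D\,r^{-2}d^{-2s-2}\big)^k\qquad\text{for all }k.$$
Since $\theta D\ge e^{(\kappa-\eps)r}/8$, we obtain
$$\alpha\ge\frac{(\kappa-\eps)r-\log(8r^2)-(2s+2)\log d}{r+s}.$$
Let $r\to\infty$ and then $\eps\to0$. As $\rho$ does not depend on $\eps$, the right side tends to $\kappa$.
\end{proof}

The two lemmas complete the proof of Theorem \ref{t.tree}. \qed

\section{Negative curvature}

The positive statements of Theorem \ref{t.curv} come from one lemma. For graphs, volume means counting measure.

\begin{lemma}\label{l.hyp}
Let $(X,o)$ be a unimodular random graph or complete Riemannian manifold that is a.s.\ Gromov hyperbolic. Suppose that $\vol B_r(x)\le Ce^{\beta r}$ for all $x$ and $r$, with constants $C,\beta>0$. Then $X$ a.s.\ has growth on the event $\ugr(X)>e^{\beta/2}$.
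\end{lemma}

\begin{proof}
Write $\alpha=\log\lgr(X)$ and $\gamma=\log\ugr(X)$. If the lemma fails, there are $c,\delta>0$ such that, with positive probability, $\gamma\ge\max(\alpha,\beta/2)+c$ and triangles in $X$ are $\delta$-thin. Take $\eps>0$ with $2\eps+\beta\eps/c<c$. For some $g>0$, this event has positive probability together with $g<\gamma<g+\eps$. Condition on all of this. By Borel--Cantelli, $\E\vol B_r(o)>2e^{gr}$ for infinitely many integers $r$. We fix a large one.

First we pass to a set on which this lower bound is uniform, as one does to find a subgraph of large minimum degree. Let $Z_0=X$ and
$$Z_{j+1}=\{x\in Z_j:\ \vol(B_r(x)\cap Z_j)\ge e^{gr}\},\qquad Z=\bigcap_jZ_j.$$
Let $j(x)=\sup\{j:x\in Z_j\}$. If $o\notin Z$ a.s., then the MTP gives
$$\E\vol B_r(o)\le2\,\E\vol\{y\in B_r(o):j(y)\ge j(o)\}\le2e^{gr},$$
which is false. So $Z$ is nonempty with positive probability. Every $x\in Z$ satisfies $\vol(B_r(x)\cap Z)\ge e^{gr}$. For the operator $Af(x)=\int_{B_r(x)}f$, it follows that
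\begin{equation}\label{e.core}
A^k1(x)\ge e^{gkr}\qquad(x\in Z,\ k\ge1).
\end{equation}

Next we bound the kernel of $A^k$, using the classical test function $\phi_z(x)=e^{-\beta\dist(x,z)/2}$. Group the points $y\in B_r(x)$ according to
$$i=\lfloor\dist(x,y)\rfloor,\qquad j=\big\lfloor\tfrac12\big(\dist(x,y)+\dist(x,z)-\dist(y,z)\big)\big\rfloor.$$
By thinness, the group $(i,j)$ lies within distance $i+1-j+\delta$ of the point at distance $j$ from $x$ on a fixed geodesic from $x$ to $z$. On this group, $\phi_z(y)\le e^{\beta(j+1-i/2)}\phi_z(x)$. There are at most $(r+1)^2$ groups, so for large $r$,
$$A\phi_z\le C(r+1)^2e^{\beta(2+\delta)}e^{\beta r/2}\phi_z\le e^{(\beta/2+\eps)r}\phi_z .$$
The kernel of $A^k$ at $(x,z)$ is $A^{k-1}\1_{B_r(z)}(x)$, and $\1_{B_r(z)}\le e^{\beta r/2}\phi_z$. So this kernel is at most $e^{(\beta/2+\eps)kr}\phi_z(x)$. Together with \eqref{e.core}, this gives for $x\in Z$ and $R=kr$
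$$e^{(g-\beta/2-\eps)R}\le\int_{B_R(x)}e^{-\beta\dist(x,z)/2}\,dz.$$

Put $\eta=2\eps/c$. Since $\gamma<g+\eps$, the integral over $B_{(1-\eta)R}(x)$ is $O(e^{(1-\eta)(g+\eps-\beta/2)R})$. This is negligible compared with the left side, because $g+\eps-\beta/2>c$. The rest of the integral is at most $e^{-\beta(1-\eta)R/2}\vol B_R(x)$. Hence
$$\vol B_R(x)\ge\tfrac12e^{(g-\eps-\beta\eta/2)R}$$
for all large multiples $R$ of $r$. Thus $\alpha>\gamma-2\eps-\beta\eps/c>\gamma-c$, a contradiction.
\end{proof}

Taking $\beta=\log q$ proves Theorem \ref{t.curv}(i). A manifold as in part (ii) is Gromov hyperbolic. By volume comparison, it satisfies the hypothesis of the lemma with $\beta=(m-1)\sqrt\Lambda$, and $\lgr\ge e^{m-1}$. If $\Lambda\le4$, then $\lgr\ge e^{\beta/2}$. So either the lemma applies or both growth rates equal $e^{\beta/2}$. This proves the positive half of (ii).

\subsection*{An example for $\Lambda>4$}

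We follow the idea of \cite{D1,D2}. Put $\nu=m-1$, and choose $b>2$ and $\eps\in(0,1)$ with $(b^2+\eps)/(1-\eps)\le\Lambda$. Take $\lambda>1$ so large that $\gamma:=b(\lambda-1)/(2\lambda-1)>1$. Then $\kappa:=(1+b(\lambda-1))/(2\lambda)$ lies strictly between $1$ and $\gamma$. Fix $\kappa<\kappa'<s<\gamma$.

Let $t_k=2^{k^2}$ and let $k_0$ be large. Choose a smooth function $\Phi$ on $[0,\infty)$ with $\Phi(0)=0$, $1\le\Phi'\le b$ and $|\Phi''|\le\eps$ as follows. Outside the intervals $[t_k,\lambda t_k]$, $k\ge k_0$, let $\Phi'=1$. On these intervals let $\Phi'=b$, except for transitions of bounded length at their ends. Then $\Phi(t)\le2\kappa't+C$, with $C$ independent of $k_0$.

Take a noncompact hyperbolic manifold $\Gamma\backslash\mathbb H^m$ of finite volume. On one cusp, replace the metric $dt^2+e^{-2t}g_{\rm flat}$, $t\ge0$, by $dt^2+e^{-2\Phi(t)}g_{\rm flat}$. The sectional curvatures there lie between $-\Phi'^2$ and $\Phi''-\Phi'^2$. So all curvatures are in $[-b^2-\eps,-1+\eps]$, which a final rescaling moves into $[-\Lambda,-1]$. The volume remains finite. Hence the universal cover $X$, rooted at a lift of a uniform point, is unimodular \cite{AB}.

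The modified cusp lifts to disjoint horoballs. Fix a point $x$ on the boundary of one of them, and let $\Pi\le\Gamma$ be the stabilizer of this horoball. Every point on the boundary of one of the horoballs is within a constant flat distance $c$ of a point of $\Gamma x$ on the same boundary.

{\it Upper growth.} From $x$, climb to height $\lambda t_k$, move horizontally by at most $1$, and descend to a height in $[t_k,t_k+1]$. The points reached have volume at least a constant times $e^{\nu b(\lambda-1)t_k}$, and they lie within distance $(2\lambda-1)t_k+1$ of $x$. Thus $\ugr(X)\ge e^{\nu\gamma}$.

{\it The orbit of $x$.} We claim that for large $k_0$,
\begin{equation}\label{e.poin}
\sum_{\sigma\in\Gamma}e^{-\nu s\dist(x,\sigma x)}<\infty .
\end{equation}
Consider a curve of length at most $\ell$ in a horoball, with both ends on its boundary. It stays at height at most $\ell/2$, so its ends are at flat distance at most $\ell e^{\Phi(\ell/2)}$. Let $\Pi_\ell$ be the set of $p\in\Pi$ that move $x$ by flat distance at most $\ell e^{\Phi(\ell/2)}+2c$. Then $|\Pi_\ell|=O(\ell^\nu e^{\nu\kappa'\ell})$, uniformly in $k_0$.

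Cut the geodesic from $x$ to $\sigma x$ at the ends of those excursions into horoballs that reach height $t_{k_0}$. Let $\ell_1,\dots,\ell_j\ge2t_{k_0}$ be their lengths, rounded up. The remaining pieces run where the metric is unchanged. Moving each cut point to a nearby point of $\Gamma x$, we can write $\sigma=\eta_0p_1\eta_1\cdots p_j\eta_j$ with $\eta_i\in\Gamma$, $p_i\in\Pi_{\ell_i}$ and
$$\dist(x,\sigma x)\ge\sum_{i=0}^j\big(\dist_{\mathbb H}(x,\eta_ix)-2c\big)+\sum_{i=1}^j(\ell_i-1).$$
Here $\dist_{\mathbb H}$ is the original hyperbolic distance. So the series in \eqref{e.poin} is at most $\sum_{j\ge0}Q^{j+1}\theta^j$, where
$$Q=e^{2c\nu s}\sum_{\eta\in\Gamma}e^{-\nu s\dist_{\mathbb H}(x,\eta x)},\qquad\theta=\sum_{\ell\ge2t_{k_0}}|\Pi_\ell|e^{-\nu s(\ell-1)}.$$
The constant $Q$ is finite because $s>1$, and it does not depend on $k_0$. Since $s>\kappa'$, we have $\theta\to0$ as $k_0\to\infty$. This proves the claim.

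{\it Lower growth.} Let $R=t_k$ and $y\in B_R(x)$. Consider the last point of the geodesic from $x$ to $y$ that lies on the boundary of one of the horoballs, and a nearby point $\sigma x$. Then $y$ is joined to $\sigma x$ by a curve of length at most $\rho_\sigma:=R+2c-\dist(x,\sigma x)$. This curve either stays in one horoball or avoids the interiors of all of them.

For given $\sigma$, such points $y$ have volume at most $\rho_\sigma(2\rho_\sigma e^{\Phi(\rho_\sigma)})^\nu$ in the first case and $O(e^{\nu\rho_\sigma})$ in the second. Since $t_{k-1}=o(t_k)$, we have $\Phi(\rho)\le\rho+o(R)$ for $\rho\le R+2c$. By \eqref{e.poin},
$$\vol B_R(x)\le e^{o(R)}\sum_{\sigma:\,\rho_\sigma\ge0}e^{\nu\rho_\sigma}\le e^{\nu sR+o(R)}.$$
Therefore $\lgr(X)\le e^{\nu s}<e^{\nu\gamma}\le\ugr(X)$, and the proof of Theorem \ref{t.curv} is complete. \qed

\end{document}
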